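\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{Counting cosets in towers of rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boston and Ellenberg found a group-theoretic criterion under which a
congruence tower of hyperbolic $3$--manifolds consists of rational
homology spheres. We give a short, self-contained proof of their
criterion. The structure theory of powerful and uniform pro--$p$ groups
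is replaced by two elementary estimates for the index of a subgroup.
\end{abstract}

\maketitle

In \cite{BE}, Boston and Ellenberg prove that a tower of hyperbolic
$3$--manifolds built by Calegari and Dunfield \cite{CD} consists of
rational homology spheres, which settles a question of Cooper
\cite[Problem 3.58]{Kirby}. Their main result is a general criterion,
restated as Proposition~\ref{pr:main} below. Its proof passes to a
pro--$p$ completion and appeals to three theorems from Dixon--du
Sautoy--Mann--Segal \cite[Theorems 3.8, 4.5, 4.8]{DDMS}:
\begin{itemize}
\item the bound on the rank of a powerful group;
\item the uniformity of finitely generated torsion-free powerful groups;
\item the additivity of dimension in exact sequences.
\end{itemize}
It also uses the fact that compact open subgroups of the group of
$p$--adic quaternions of norm $1$ have finite abelianization. Calegari
and Dunfield \cite[Proposition 6.4]{CD} give a variant, again proved with
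pro--$p$ completions, in which the vanishing of the first Betti number at
the bottom of the tower is a hypothesis. In some cases they reduce their
argument to one non-trivial theorem on finite $p$--groups
\cite[Section 6.8]{CD}.

This note proves the criterion without any of these results. A few lines
of linear algebra in a group ring show that a finite-index subgroup
containing all $q$th powers has index at most $q^3$. A positive first
Betti number, together with three explicit commutators, would produce such
subgroups with index of order $q^4$. Beyond the definitions, the one fact
about $p$--groups needed for these estimates is that the augmentation
ideal of $\F_p[P]$ is nilpotent when $P$ is a finite $p$--group. (It
kills every simple module, since $P$ fixes a nonzero vector in each.)

The idea of playing three generators against three dimensions is Boston
and Ellenberg's. The bound $q^3$ is also known: it follows from the
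theorem of Lubotzky and Mann \cite{LM} that a powerful $p$--group is a
product of cyclic groups \cite[Corollary 2.8]{DDMS}. The filtration of the
group ring and the ordered monomials used below go back to Jennings
\cite{Jennings} and Lazard \cite{Lazard}. Usually one first obtains the
cyclic factorization by commutator calculus and then deduces that the
ordered monomials span, as in \cite[Chapter 7]{DDMS}. We argue in the
opposite direction, which needs no commutator calculus, and we show that
nothing more about powerful groups is required.

\medskip
\noindent{\bf Note}\qquad For a group $G$, we write $G^q$ for the subgroup
generated by the $q$th powers. A $p$--group is always finite.
\medskip

The setting is that of \cite{BE}. Let $\Gamma \subset \SL_2(\C)$ be a
torsion-free cocompact lattice. (Torsion may in fact be allowed; see
Remark~\ref{rem:torsion}.) Over a number field $K$ containing its traces,
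$\Gamma$ spans a quaternion algebra $A \subset M_2(\C)$ whose reduced norm
is the determinant (see Maclachlan--Reid \cite[3.1, 3.2]{MR}). For a prime
$\p$ of $K$, we can therefore regard $\Gamma$ as a subgroup of the group
$A_\p^1$ of norm $1$ elements in the completion $A_\p$. The lower
$p$--central series of a pro--$p$ group $U$ starts at $U_0 = U$, and
$U_{i+1}$ is the closure of $U_i^p[U,U_i]$. Hyperbolic $3$--space is
denoted by $\HH$. As in \cite{BE}, the base $\HH/\Gamma_0$ of the tower
below is understood to be compact; that is, $\Gamma_0$ has finite index in
$\Gamma$. This is tacit there, and is automatic when the traces of
$\Gamma$ are integral at $\p$.

\begin{prop}[Boston--Ellenberg]\label{pr:main}
Let $\p$ be a prime of $K$ whose norm is an odd prime $p$. Let $U$ be an
open pro--$p$ subgroup of $A_\p^1$, put $\Gamma_i = \Gamma \cap U_i$, and
suppose that
\begin{itemize}
\item $U$ lies in the closure of $\Gamma$;
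\item $\Gamma_0/\Gamma_0^p \cong (\Z/p\Z)^3$.
\end{itemize}
Then $H^1(H,\Q) = 0$ whenever $H$ is normal of $p$--power index in
$\Gamma_0$. The manifolds $\HH/\Gamma_i$ are all rational homology
$3$--spheres, and their injectivity radii tend to infinity.
\end{prop}

\begin{proof}
\emph{The upper bound.} Let $q$ be a power of $p$. We claim that
\begin{equation}\label{eq:upper}
[\Gamma_0 : \Lambda] \le q^3 \quad
\text{for every finite-index subgroup $\Lambda$ containing $\Gamma_0^q$.}
\end{equation}
Let $P$ be the finite permutation group induced by $\Gamma_0$ on
$\Gamma_0/\Lambda$. Its exponent divides $q$, so it is a $p$--group, and
it suffices to show that $|P| \le q^3$. By hypothesis $P/P^p$ is abelian
and is generated by the images of three elements $a,b,c \in P$.

Let $I$ be the augmentation ideal of $\F_p[P]$. As $p \ge 3$, we have
$g^p - 1 = (g-1)^p \in I^3$ for all $g \in P$, so $\F_p[P]/I^3$ is a
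quotient of the commutative ring $\F_p[P/P^p]$. Thus $a-1$, $b-1$, $c-1$
span $I/I^2$ and commute modulo $I^3$. Products of $n$ of them therefore
span $I^n/I^{n+1}$, and may be reordered there at will. Since $I$ is
nilpotent, the ordered monomials
\[
(a-1)^r(b-1)^s(c-1)^t \qquad (r,s,t \ge 0)
\]
span $\F_p[P]$. Expanding them, we see that the group elements
$a^rb^sc^t$ span $\F_p[P]$. But no proper subset of the basis $P$ can
span. Hence $P = \langle a\rangle\langle b\rangle\langle c\rangle$, and
\eqref{eq:upper} follows.

\smallskip
\emph{The lower bound.} Let $\OO$ be the ring of integers of $K_\p$.
Choose a standard basis $1,\qi,\qj,\qk$ of $A_\p$, with
$\qi\qj = -\qj\qi = \qk$, scaled so that $\alpha = \qi^2$ and
$\beta = \qj^2$ lie in $\OO \setminus \{0\}$. Its $\OO$--span is a ring
$R$. For a subgroup $G$ of $A_\p^1$ and $n \ge 1$, put
$G(n) = G \cap (1+p^nR)$. Since $p$ is odd, the binomial theorem gives
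\begin{equation}\label{eq:power}
(1+p^nv)^p \equiv 1 + p^{n+1}v \pmod{p^{n+2}R}
\qquad (v \in R,\ n \ge 1).
\end{equation}
Let $H$ be as in the statement and put $L = [H,H]$. We claim that for some
$m \ge 1$,
\begin{equation}\label{eq:lower}
[L : L(n)] \ge p^{3(n-3m)} \quad \text{for all } n \ge 3m.
\end{equation}

As $U$ is open and lies in the closure of $\Gamma$, the group $\Gamma_0$
is dense in $U$. The closure of $H$ thus has finite index in $U$, and is
open. For large $m$ it therefore contains the norm $1$ elements
$\sqrt{1+p^{2m}e^2} + p^me$, where $e \in \{\qi,\qj,\qk\}$ and the square
root is taken in $1+p^{2m}\OO$. Fix such an $m$ with
$\alpha,\beta \notin p^m\OO$, and approximate these elements by
$h_e \in H$ with $h_e \equiv 1+p^me \pmod{p^{2m}R}$. For $e \ne f$, the
group $L$ contains
\[
h_eh_fh_e^{-1}h_f^{-1} = 1 + (h_eh_f - h_fh_e)(h_fh_e)^{-1}
\equiv 1 + 2p^{2m}ef \pmod{p^{3m}R}.
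\]
Now $\qj\qk = -\beta\qi$, $\qk\qi = -\alpha\qj$ and $\qi\qj = \qk$, and
none of these lies in $p^mR$. So we have three elements of $L$, each of
the form $1+p^rv$ with $2m \le r < 3m$, whose vectors $v$ reduce in $R/pR$
to nonzero multiples of $\qi$, $\qj$ and $\qk$ respectively. For
$n \ge 3m$, consider the homomorphism
\[
L(n) \to R/pR, \qquad 1+p^nv \mapsto v,
\]
whose kernel is $L(n+1)$. By \eqref{eq:power}, it sends the $p^{n-r}$th
powers of our three elements to these same three independent vectors.
Hence $[L(n):L(n+1)] \ge p^3$, and \eqref{eq:lower} follows.

\smallskip
\emph{Comparison.} Since $\Gamma_0/H$ is a $p$--group and $U(1)$ is open
in the pro--$p$ group $U$, there is a $\kappa$ such that
$g^{p^\kappa} \in H(1)$ for all $g \in \Gamma_0$. Let $H/N$ be any abelian
$p$--group quotient of $H$. For all large $n$, the finite-index subgroup
$N(n)$ of $\Gamma_0$ contains every $g^{p^{\kappa+n}}$, by
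\eqref{eq:power}. As $L \subset N$, the bounds \eqref{eq:lower} and
\eqref{eq:upper} give
\begin{equation}\label{eq:compare}
[H:N]\,p^{3(n-3m)} \le [H:N]\,[N:N(n)] \le [\Gamma_0:N(n)]
\le p^{3(\kappa+n)}.
\end{equation}
Thus $[H:N] \le p^{3\kappa+9m}$, a bound independent of $N$. So $H$ does
not map onto $\Z$, and since it is finitely generated, $H^1(H,\Q) = 0$.

The statements about the tower follow in the usual way. As $U$ is
topologically finitely generated, each $U_i/U_{i+1}$ is finite, by
induction on $i$. The $U_i$ are normal in $U$, and they intersect
trivially because the lower $p$--central series of a $p$--group
terminates. So we may take $H = \Gamma_i$, and Poincar\'e duality shows
that $\HH/\Gamma_i$ is a rational homology sphere. For any $\ell$, only
finitely many nontrivial conjugacy classes of the cocompact lattice
$\Gamma_0$ have translation length at most $\ell$. The nested normal
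subgroups $\Gamma_i$ eventually miss them all, and from then on the
injectivity radius is at least $\ell/2$.
\end{proof}

The tower of Calegari and Dunfield is now treated just as in \cite{BE}.
Here $K = \Q(\sqrt{-2})$, the algebra $A$ is ramified exactly at the two
primes above $3$, and $\p$ is one of them. The lattice $\Gamma$ is the
group of norm $1$ elements in a maximal order of $A$. It has torsion, which
Remark~\ref{rem:torsion} permits, and it is dense in the compact group
$A_\p^1$ by strong approximation \cite[Theorem 7.7.5]{MR}. Let $Q$ be the
maximal ideal in the valuation ring of the division algebra $A_\p$. The
tower consists of the quotients $\HH/\Delta_n$, where
$\Delta_n = \Gamma \cap (1+Q^n)$.

Take $U = A_\p^1 \cap (1+Q^2)$, so that $\Gamma_0 = \Delta_2$. The
hypothesis $\Delta_2/\Delta_2^3 \cong (\Z/3\Z)^3$ was verified by computer
in \cite{BE} (see also Ferrari--Kolpakov--Reid \cite[Section 5]{FKR}). We
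quote this calculation, which concerns the example only. For $n \ge 2$ the
groups $\Delta_n$ are nested, normal of $3$--power index in $\Delta_2$, and
have trivial intersection. The $\HH/\Delta_n$ are therefore rational
homology spheres with injectivity radius tending to infinity.

\begin{rem}\label{rem:torsion}
The absence of torsion was used only to know that the $\HH/\Gamma_i$ are
manifolds. The same count shows that $\Gamma_0$ is torsion-free even when
$\Gamma$ is not.

Let $J$ be the augmentation ideal of $\F_p[\Gamma_0]$. As in the proof of
\eqref{eq:upper}, the ring $S = \bigoplus_{n \ge 0} J^n/J^{n+1}$ is a
graded quotient of $\F_p[X,Y,Z]$. Suppose that a nonzero form $F$ of
degree $d$ vanishes in $S$. With $P$, $I$ and $q$ as in that proof, the
quotient $\bigoplus I^n/I^{n+1}$ of $S$ has dimension $|P|$. It is spanned
by the monomials divisible neither by $X^q$, $Y^q$, $Z^q$ nor by the
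lexicographically leading monomial of $F$, and there are at most $dq^2$ of
these. So \eqref{eq:upper} holds with $dq^2$ in place of $q^3$. Then
\eqref{eq:compare}, with $N = H = \Gamma_0$, becomes
$p^{3(n-3m)} \le d\,p^{2(\kappa+n)}$, which fails for large $n$. Hence
$S = \F_p[X,Y,Z]$ is a domain. (For uniform groups this is a theorem of
Lazard; see \cite[Chapter 7]{DDMS}.)

Any $g \ne 1$ in $\Gamma_0 \subset U$ survives in a $p$--group quotient,
so $g-1 \in J^n \setminus J^{n+1}$ for some $n$. As $S$ is a domain,
$g^p - 1 = (g-1)^p \ne 0$. Since torsion elements of $U$ have $p$--power
order, $\Gamma_0$ is torsion-free.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BE} N Boston, J\,S Ellenberg, \emph{Pro--$p$ groups and towers of
rational homology spheres}, Geom. Topol. 10 (2006) 331--334;
arXiv:0902.4567.

\bibitem{CD} F Calegari, N\,M Dunfield, \emph{Automorphic forms and
rational homology $3$--spheres}, Geom. Topol. 10 (2006) 295--329.

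\bibitem{DDMS} J\,D Dixon, M\,P\,F du Sautoy, A Mann, D Segal,
\emph{Analytic pro--$p$ groups}, second edition, Cambridge Studies in
Advanced Mathematics 61, Cambridge University Press (1999).

\bibitem{FKR} L Ferrari, A Kolpakov, A\,W Reid, \emph{Infinitely many
arithmetic hyperbolic rational homology $3$--spheres that bound
geometrically}, arXiv:2203.01997.

\bibitem{Jennings} S\,A Jennings, \emph{The structure of the group ring of
a $p$--group over a modular field}, Trans. Amer. Math. Soc. 50 (1941)
175--185.

\bibitem{Kirby} R Kirby (editor), \emph{Problems in low-dimensional
topology}, in: Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv.
Math. 2, Amer. Math. Soc. (1997) 35--473.

\bibitem{Lazard} M Lazard, \emph{Groupes analytiques $p$--adiques}, Inst.
Hautes \'Etudes Sci. Publ. Math. 26 (1965) 389--603.

\bibitem{LM} A Lubotzky, A Mann, \emph{Powerful $p$--groups. I. Finite
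groups}, J. Algebra 105 (1987) 484--505.

\bibitem{MR} C Maclachlan, A\,W Reid, \emph{The arithmetic of hyperbolic
$3$--manifolds}, Graduate Texts in Mathematics 219, Springer (2003).

\end{thebibliography}

\end{document}
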